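\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathsf{id}}
\newcommand{\AB}[1]{\langle#1\rangle}

\begin{document}

\title{The Fundamental Theorem about Arveson Systems\\with Prescribed Linear Span}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every Arveson system consists of the intertwiners of some $E_0$-semigroup on $\sB(H)$. We show that the semigroup can be chosen so that the intertwiners, without their adjoints, span a $\sigma$-weakly dense subspace of $\sB(H)$. Such a semigroup has no nontrivial increasing projection, so it dilates no Markov semigroup but itself. More generally, for every Arveson system, the von Neumann algebras that occur as the closed span are exactly the injective properly infinite ones. The intertwiners belonging to any infinite arithmetic progression of times already suffice.
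\end{abstract}

\section{Introduction}

An \emph{Arveson system} \cite{Arv89} is a measurable family $E=(E_t)_{t>0}$ of infinite-dimensional separable Hilbert spaces with a measurable associative product $(x,y)\mapsto xy$ that identifies $E_s\otimes E_t$ with $E_{s+t}$. A \emph{representation} of $E$ on a separable Hilbert space $H$ is a measurable multiplicative map $\vp\colon E\to\sB(H)$ such that $\vp(x)^*\vp(y)=\AB{x,y}1$ whenever $x,y$ lie in the same fibre. (Inner products are linear on the right.) It is \emph{nondegenerate} if $\vp(E_t)H$ is total in $H$ for every $t$. In that case $w_t(x\otimes h):=\vp(x)h$ defines unitaries $w_t\colon E_t\otimes H\to H$, and
\[
\vt_t(a):=w_t(\id_t\otimes a)w_t^*
\]
is a strongly continuous $E_0$-semigroup. Its \emph{intertwiners} at time $t$, that is, the operators $v$ with $\vt_t(a)v=va$ for all $a$, are exactly the elements of $\vp(E_t)$; see \cite[Section 2]{Arv89}. So $E$ is the Arveson system of $\vt$.

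The fundamental theorem says that every Arveson system has a nondegenerate representation on a nonzero space. It is due to Arveson \cite{Arv90}. Liebscher \cite{Lie09} gave a second proof, and Skeide \cite{Ske06} and Arveson \cite{Arv06} gave short ones. It has been extended to Hilbert modules \cite{Ske07} and to other index semigroups \cite{Sun24}. Arveson \cite{Arv90} also showed that $\vt$ can be chosen ergodic, which means that $\vp(E)$ generates $\sB(H)$ as a von Neumann algebra.

We strengthen the conclusion of the theorem by asking what $\vp(E)$ generates when adjoints are not allowed. The linear span of $\vp(E)$ is already an algebra. The subspaces invariant under its adjoint correspond to the \emph{increasing projections} $p\le\vt_t(p)$, and these are the projections that compress $\vt$ to a Markov semigroup. The constructions in \cite{Ske06,Arv06} start from such a corner, so the algebra they produce is never dense in $\sB(H)$. Our result is that it can be dense, and that it can be prescribed.

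\begin{thm}\label{main}
Let $E$ be an Arveson system and let $M$ be a von Neumann algebra on a separable Hilbert space $H\ne\{0\}$. The following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $M$ is injective and properly infinite.
\item[\textup{(2)}] There is a nondegenerate representation $\vp$ of $E$ on $H$ such that $\vp(E)$ generates $M$ as a von Neumann algebra.
\item[\textup{(3)}] There is a nondegenerate representation $\vp$ of $E$ on $H$, with $E_0$-semigroup $\vt$, such that:
\begin{enumerate}
\item[\textup{(a)}] for all $s\ge0$ and $t>0$, the $\sigma$-weakly closed linear span of $\bigcup_{n\ge1}\vp(E_{s+nt})$ is $M$;
\item[\textup{(b)}] $\bigcap_{t>0}\vt_t(\sB(H))=M'$;
\item[\textup{(c)}] every self-adjoint $a\in\sB(H)$ with $\vt_t(a)\le a$ for some $t>0$ lies in $M'$.
\end{enumerate}
\end{enumerate}
\end{thm}

There is no hypothesis on $E$; in particular, it may be of type III. For $M=\sB(H)$ we obtain the following.

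\begin{cor}\label{cor}
Every Arveson system is the Arveson system of a strongly continuous $E_0$-semigroup $\vt$ on $\sB(H)$ with the following two properties. Its intertwiners span a $\sigma$-weakly dense subspace of $\sB(H)$. For no $t>0$ is there a projection $p\ne0,1$ with $p\le\vt_t(p)$.
\end{cor}

Passing to the opposite system gives such semigroups with prescribed Bhat system, which is the formulation used in \cite{Ske06}.

The closest earlier result is discrete. Answering a question of Davidson, Katsoulis and Pitts \cite{DKP01}, Read \cite{Rea05} found two isometries with complementary ranges that generate $\sB(H)$ as a weakly closed algebra; see also \cite{Dav06}, and \cite{DL18} for the algebras generated by the words of a fixed length. Corollary \ref{cor} is a continuous version of Read's theorem, valid for every Arveson system. It cannot be read off from the lifting of discrete representations in \cite{Ske06}. A lifted representation always has an eigenoperator $\vt_t(z)=e^{2\pi it}z$ with $z$ unitary, which excludes (a) and (b). As for (2), the possibility of prescribing the generated von Neumann algebra is in the spirit of Mar\'echal's theorem \cite{Mar75}. The substance of Theorem \ref{main} is (3).

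\begin{rem}
We take the existence of one nondegenerate representation from \cite{Ske06}. We also borrow several ideas. The flip group of Section \ref{markSEC} is Liebscher's \cite{Lie09}. Separating words by a marker that does not overlap its own translates goes back to Cuntz \cite{Cun77}; compare \cite{Ken11}. The vectors in Section \ref{appSEC} are modelled on finitely correlated representations \cite{DKS01}. The passage from the absence of wandering vectors to self-adjointness in Section \ref{catSEC} follows \cite{DKP01}.
\end{rem}

\section{The idea}\label{ideaSEC}

We obtain $\vp$ by a category argument. The task is to change a given representation on $K$ slightly, in such a way that some bounded linear combination of intertwiners acts on a given finite-dimensional subspace like a given unitary $T$.

Cut a vector $x\in K$ at a time $t$ that is spread uniformly over a long interval, and regard $w_t^*x\in E_t\otimes K$ as a piece of text. We would like the integral over $t$ of these pieces to be an isometry, to be used as a letter. For this, pieces cut at different times must be made orthogonal, so we append a marker that is almost orthogonal to its own translates. The difficulty is that the overlaps with small translates may oscillate and cancel in the integral, and without a unit there is no vacuum that would let us compute them. Our marker is $\xi^n$, where $\xi$ is invariant under cyclic rotation. Its overlaps are then powers of a \emph{positive} operator. Section \ref{markSEC} makes this precise. Once we have letters, $T$ is approximated by an explicit polynomial in them (Section \ref{appSEC}).

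We fix some notation. For $x\in E_s$ and $y\in E_{s+t}$ the partial inner product is denoted by $x^*y\in E_t$. Every representation satisfies $\vp(x)^*\vp(y)=\vp(x^*y)$. By $L^1(E)$ and $L^2(E)$ we mean the spaces of integrable and of square integrable sections. For $x\in E_s$ and a section $f$ we put $(xf)(t):=xf(t-s)$ and $(fx)(t):=f(t-s)x$ for $t>s$, and $0$ for $t\le s$. The product of two sections is their convolution, and $\vp(f):=\int\vp(f(t))\,dt$ is the \emph{integrated form} of $\vp$. The \emph{regular representation} on $L^2(E)$ is $\ell(x)f:=xf$.

If $q$ is a polynomial in integrable sections and their adjoints, we put
\[
\|q\|_*:=\sup_\vp\|\vp(q)\|,
\]
where $\vp$ runs over all representations, degenerate or not. We identify polynomials that agree in all representations. Clearly $\|f\|_*\le\|f\|_1$.

Finally, we use a measurable section $(u_s)$ of unit vectors that behaves like an identity as $s\to0$. Its properties are listed in Lemma \ref{unit} in the appendix.

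\section{Markers}\label{markSEC}

For $L>0$ the \emph{flips} of $E_L$ are the unitaries defined by $\tau_s(xy):=yx$ for $x\in E_{L-s}$, $y\in E_s$. Together with $\tau_0:=1$ they form a representation of the circle $\R/L\Z$. It is weakly measurable, hence strongly continuous. Every partition of the circle into finitely many arcs gives a tensor decomposition of $E_L$, and $\tau_t$ carries the factor of an arc $I$ to that of $I+t$. We say that a vector \emph{splits along} $I$ if it is an elementary tensor with respect to $I$ and its complement.

\begin{lem}\label{xi}
There are $L>0$ and a flip invariant unit vector $\xi\in E_L$ that splits along no proper arc.
\end{lem}

\begin{proof}
By Lemma \ref{unit}(1) we may choose $L$ such that $\|u_su_{L-s}-u_L\|\le1/4$ for $0<s<L$. Then $\|\tau_su_L-u_L\|\le1/2$ for all $s$. So the average of $\tau_su_L$ is nonzero, and there is an invariant unit vector $\xi$.

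Suppose an invariant unit vector splits along one proper arc. Then it splits along all arcs of some length $a\le L/2$. Let $I$ be one of them and let $0<s<a$. The reduced state on $I+s$ is pure, and it is the tensor product of the reduced states on $(I+s)\cap I$ and $(I+s)\setminus I$. So the vector splits along an arc of length $s$. Therefore it splits along all short arcs, and hence along all arcs.

It remains to treat the case where $\xi$ splits along all arcs. Let $Q_I$ act on the factor of $I$ as the rank-one projection onto the corresponding factor of $\xi$. The $Q_I$ commute, fix $\xi$, and satisfy $\tau_tQ_I\tau_t^*=Q_{I+t}$. Hence
\[
A:=\int_0^Le^{2\pi it/L}\,Q_{[t,t+L/2]}\,dt
\]
is normal, $A\xi=0$, and $\tau_sA\tau_s^*=e^{-2\pi is/L}A$.

We check that $A\ne0$. Write $\xi=\xi'\xi''$ with unit vectors $\xi'\in E_a$ and $\xi''\in E_{L-a}$. Put $z:=w\xi''$, where $w\in E_a$ is a unit vector orthogonal to $\xi'$. Then $\AB{z,Q_{[t,t+L/2]}z}$ is $1$ for $a<t<L/2$ and $0$ for $L/2+a<t<L$. So $|\AB{z,Az}|\ge L/\pi-2a$, which is positive for small $a$.

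The nonzero subspace $(\ker A)^\perp$ is invariant under $\tau$, $A$ and $A^*$, so it contains an eigenvector of $\tau$. On this subspace $A$ and $A^*$ are injective, and they move the character of an eigenvector by one step in opposite directions. So it contains an invariant unit vector $\xi_1$, and $\xi_1\perp\xi$. An invariant vector that splits along $[0,L/2]$ has the form $xx$, and the sum of two nonzero orthogonal vectors of this form does not split. Thus one of $\xi_1$ and $(\xi+\xi_1)/\sqrt2$ does not split along $[0,L/2]$. By the second paragraph it splits along no proper arc.
\end{proof}

We fix such $L$ and $\xi$. For $0<s<L$ let $\rho_s\in\sB(E_s)$ be the reduced density matrix of $\xi\in E_s\otimes E_{L-s}$. Put $\lambda(s):=\|\rho_s\|$ and $\xi_s:=u_s^*\xi\in E_{L-s}$.

\begin{lem}\label{rho}
\begin{enumerate}
\item[\textup{(1)}] $\xi^*(z\xi)=\rho_sz$ for all $z\in E_s$.
\item[\textup{(2)}] The function $\lambda$ is continuous, $\lambda(s)=\lambda(L-s)<1$, and $\lambda(s)\to1$ as $s\to0$.
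\item[\textup{(3)}] As $s\to0$ we have $\xi_su_s\to\xi$ and, in norm and uniformly in $N\ge1$,
\[
\lambda(s)^{-N}\rho_s^N-|u_s\rangle\langle u_s|\to0,\qquad
\lambda(s)^{-N}\rho_{L-s}^N-|\xi_s\rangle\langle\xi_s|\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi=\sum\sqrt{\lambda_i}\,e_if_i$ be a Schmidt decomposition with $e_i\in E_s$. By invariance, also $\xi=\sum\sqrt{\lambda_i}\,f_ie_i$. Using the first expression in $\xi^*$ and the second in $z\xi$, we get $\xi^*(z\xi)=\sum\lambda_i\AB{e_i,z}e_i$. This is (1). We also see that $\lambda(s)=\lambda(L-s)$, and Lemma \ref{xi} gives $\lambda(s)<1$.

By Lemma \ref{unit}(1), $\epsilon(r):=\|\xi-u_r\xi_r\|\to0$ as $r\to0$. By invariance, $\xi$ is within $\epsilon(r)$ of a vector that has the tensor factor $u_r$ on the arc $[s,s+r]$. Such a vector has the same Schmidt coefficients at the cuts $s$ and $s+r$. Hence $|\lambda(s)^{1/2}-\lambda(s+r)^{1/2}|\le2\epsilon(r)$, and $\lambda$ is continuous.

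Invariance also gives $\|\xi-\xi_su_s\|=\epsilon(s)$. So $\rho_s-|u_s\rangle\langle u_s|$ and $\rho_{L-s}-|\xi_s\rangle\langle\xi_s|$ tend to $0$ in norm, and $\lambda(s)\to1$. Finally, if a density matrix $\rho$ has norm $\lambda>1/2$, then all the operators $\lambda^{-N}\rho^N$ lie within $(1-\lambda)/\lambda$ of the projection onto its top eigenvector. This gives (3).
\end{proof}

Put
\[
\kappa_n:=\int_0^L\lambda(s)^n\,ds,\qquad
\gamma_n(s):=\kappa_n^{-1}\lambda(s)^n1_{(0,L/2)}(s)\,u_s,\qquad
G_n:=\gamma_n+\gamma_n^*.
\]
Then $\|\gamma_n\|_1=1/2$, so that $\|G_n\|_*\le1$. By Cauchy--Schwarz, $\kappa_{n-1}/\kappa_n$ is nonincreasing. Together with Lemma \ref{rho}(2) this shows that, for fixed $j\ge0$ and $\delta>0$,
\begin{equation}\label{conc}
\sup_{n\ge j}\frac{\kappa_{n-j}}{\kappa_n}<\infty,\qquad
\frac1{\kappa_n}\int_\delta^{L-\delta}\lambda(s)^{n-j}\,ds\longrightarrow0 .
\end{equation}
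By Lemma \ref{unit} it follows that $\vp(\gamma_n)\to1/2$ and $\vp(G_n)\to1$ strongly, if $\vp$ is nondegenerate or $\vp=\ell$.

Let $D:=E_L\ominus\C\xi$. Let $\mathscr Y_R\subset L^2(E)\otimes D$ consist of the sections supported in $(0,R)$, and put $\mathscr Y:=\bigcup_R\mathscr Y_R$. The formula
\[
m_n(f\otimes\eta):=\kappa_n^{-1/2}f\xi^n\eta
\]
defines a multiple of an isometry from $\mathscr Y$ into $L^2(E)$. Its values have bounded support, so they lie in $L^1(E)$. If $f\in L^1(E)$ has bounded support, then $f\,m_n(y)=m_n(fy)$.

\begin{prop}\label{marker}
Let $y,y'\in\mathscr Y_R$.
\begin{enumerate}
\item[\textup{(1)}] $\|m_n(y)\|_*\le C_R\|y\|$ for all $n>R/L$, where $C_R$ depends on neither $y$ nor $n$.
\item[\textup{(2)}] $\|m_n(y)^*m_n(y')-\AB{y,y'}G_n\|_*\to0$.
\item[\textup{(3)}] If $y$ vanishes on $(0,L)$, then $\|G_nm_n(y)-m_n(y)\|_*\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
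For $a,a'\in L^2(E)$ with bounded support put $\sigma[a,a'](r):=\int a(t)^*a'(t+r)\,dt$. Splitting the double integral along the diagonal gives
\begin{equation}\label{toep}
a^*a'=\sigma[a,a']+\sigma[a',a]^*.
\end{equation}
Define $P_{n,r}\in\sB(E_r)$ by $P_{n,r}z:=(\xi^n)^*(z\xi^n)$. If $r=jL+s$ with $0<s<L$ and $0\le j<n$, then iterating Lemma \ref{rho}(1) gives
\begin{equation}\label{P}
P_{n,r}z=\bigl(\rho_s^{\,n-j}((\xi^j)^*z)\bigr)\xi^j,\qquad\text{so that}\quad\|P_{n,r}\|\le\lambda(s)^{n-j}.
\end{equation}
Regard $y(t)$ as an element of $E_t\otimes E_L$, and $y'(t+r)$ as an element of $E_t\otimes E_r\otimes E_L$. Then $\sigma_n:=\sigma[m_n(y),m_n(y')]$ is given by
\[
\sigma_n(r)=\kappa_n^{-1}\int y(t)^*\bigl((\id_t\otimes P_{n,r}\otimes\id_L)\,y'(t+r)\bigr)\,dt,
\]
as one checks on elementary tensors. This vanishes for $r>R$, and
\begin{equation}\label{bound}
\|\sigma_n(jL+s)\|\le\kappa_n^{-1}\lambda(s)^{n-j}\|y\|\,\|y'\|.
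\end{equation}
Now (1) follows from \eqref{conc} and \eqref{toep}.

For (2) it suffices to show that $\|\sigma_n-\AB{y,y'}\gamma_n\|_1\to0$. By \eqref{bound} we may assume $y=f\otimes\eta$ and $y'=f'\otimes\eta'$. Then
\[
\kappa_n\sigma_n(r)=\eta^*\bigl((P_{n,r}\sigma(r))\eta'\bigr),
\]
where $\sigma:=\sigma[f,f']$ is a bounded section. By \eqref{conc} and \eqref{bound}, only those $r$ matter that are close to a multiple of $L$. Fix $j\le R/L$. We write $o(1)$ for terms that tend to $0$ as $s\to0$, uniformly in $n$.

Let $r=jL+s$. By \eqref{P} and Lemma \ref{rho}(3),
\[
\kappa_n\sigma_n(r)=\lambda(s)^{n-j}\bigl(c(r)\,\eta^*(u_s\xi^j\eta')+o(1)\bigr),\qquad c(r):=\AB{\xi^ju_s,\sigma(r)}.
\]
By Lemma \ref{unit}(1), $u_s\xi^j\eta'=\xi^j\eta'u_s+o(1)$. If $j\ge1$, the bracket is therefore $o(1)$, because $\eta\perp\xi$. If $j=0$, then $c(s)=\AB{fu_s,f'}\to\AB{f,f'}$ by Lemma \ref{unit}(2), and the bracket is $\AB{y,y'}u_s+o(1)$.

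Let $r=jL+L-s$. In the same way,
\[
\kappa_n\sigma_n(r)=\lambda(s)^{n-j}\bigl(c'(r)\,\eta^*(\xi_s\xi^j\eta')+o(1)\bigr)
\]
with a bounded function $c'$. Multiplication by $u_s$ on the right preserves norms, and
\[
\xi_s\xi^j\eta'u_s=\xi_su_s\xi^j\eta'+o(1)=\xi^{j+1}\eta'+o(1).
\]
Since $\eta\perp\xi$, the bracket is $o(1)$. Integrating over $r$ and using \eqref{conc}, we obtain (2).

If $y$ vanishes on $(0,L)$, then $G_nm_n(y)=m_n(y_n)$, where $y_n:=(\ell(G_n)\otimes\id)y\in\mathscr Y_{R+L}$. As $y_n\to y$, statement (3) follows from (1).
\end{proof}

\section{Approximation}\label{appSEC}

For $g\in C_c(\R)$ and a section $a$ put $(g_r\cdot a)(t):=g(r+t)a(t)$. For $a_1,\dots,a_p\in L^1(E)$ put
\[
N_g(a_1,\dots,a_p):=\sum_{i,j}\int_\R\|a_i^*(g_r\cdot a_j)\|_*\,dr .
\]
This quantity will control the tail algebra.

\begin{prop}\label{approx}
Let $\vp$ be a nondegenerate representation on $K$, let $T\in\sB(K)$ be unitary, and let $X\ne\{0\}$ be a finite-dimensional subspace of $K$. Let $\mathscr F\subset L^1(E)$ be a finite set of sections with bounded support, and let $g\in C_c(\R)$ satisfy $\int g=0$. Let $\ve>0$ and $R\ge L$. Then there is a unitary $U\in\sB(K)$ such that $\psi:=U\vp(\cdot)U^*$ has the following properties.
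\begin{enumerate}
\item[\textup{(1)}] $\|(\psi(f)-\vp(f))|_X\|\le\ve$ for all $f\in\mathscr F$.
\item[\textup{(2)}] There is $b\in L^1(E)$, vanishing on $(0,R)$, with $\|b\|_*\le1+\ve$ and $\|(\psi(b)-T)|_X\|\le\ve$.
\item[\textup{(3)}] There are $a_1,\dots,a_p\in L^1(E)$ with $N_g(a_1,\dots,a_p)\le\ve$, and operators $C_i\colon X\to K$ with $\|C_i\|\le2$, such that $\|\sum_i\psi(a_i)C_ix-x\|\le\ve\|x\|$ for all $x\in X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be a finite-dimensional subspace containing $X$, $TX$ and all $\vp(f)X$ with $f\in\mathscr F$. Let $x_1,\dots,x_d$ be an orthonormal basis of $F$. We replace $T$ by a unitary of $F$ that agrees with it on $X$, and put $T_{ik}:=\AB{x_i,Tx_k}$. Let $0<\delta<1$; its size will depend only on $\ve$ and $d$.

\emph{The letters.} For $S>0$ define an isometry $Y\colon K\to L^2(E)\otimes K$ by
\[
(Yx)(t):=S^{-1/2}1_{(R,R+S)}(t)\,w_t^*x .
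\]
For $v\in E_r$, the section $vYx$ is given by the same formula as $Y\vp(v)x$, with the interval shifted by $r$. So $\|vYx-Y\vp(v)x\|\le(2r/S)^{1/2}\|v\|\,\|x\|$. Also, $g$ has a primitive with compact support. Hence we can fix $S$ so large that
\begin{equation}\label{folner}
\|fYx-Y\vp(f)x\|\le\delta\|x\|\quad(f\in\mathscr F,\ x\in K),\qquad
\int_\R\Bigl|\frac1S\int_R^{R+S}g(r+t)\,dt\Bigr|\,dr\le\delta .
\end{equation}
Identify $D$ with $K\otimes\C^{d+1}$, where $\C^{d+1}$ has the orthonormal basis $e_0,\dots,e_d$, and put
\[
s(x,l):=m_n(Yx\otimes e_l).
\]
From now on the index $n$ is suppressed, and all limits refer to $n\to\infty$ unless another variable is named. We write $A\sim B$ if the norm of $A-B$ tends to $0$; for polynomials in sections this means $\|\cdot\|_*$. Proposition \ref{marker} and \eqref{folner} give
\begin{gather}
s(x,l)^*s(x',l')\sim\delta_{ll'}\AB{x,x'}G,\qquad Gs(x,l)\sim s(x,l),\label{rel}\\
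\limsup\|f\,s(x,l)-s(\vp(f)x,l)\|_*\le\delta\|x\|\qquad(f\in\mathscr F).\label{inter}
\end{gather}
Our letters are $s_{kl}:=s(x_k,l)$ and $z_k:=s(x_k,0)$ for $1\le k,l\le d$. Let $w,w'$ be nonempty words in these letters, with $w$ not longer than $w'$. By \eqref{rel} we have $w^*w'\sim G$ if $w=w'$, we have $w^*w'\sim w''$ if $w'=ww''$ with $w''$ nonempty, and $w^*w'\sim0$ in all other cases.

\emph{The polynomial.} For $m\ge1$ put
\[
V_m(T):=d^{1-m/2}\sum_{k_0,\dots,k_m=1}^dT_{k_0k_m}\,s_{k_0k_1}s_{k_1k_2}\cdots s_{k_{m-1}k_m}.
\]
Since $T$ is unitary, the rule for words gives
\[
V_m(T)^*V_m(T)\sim d^2G,\qquad V_m(T)^*V_{m+j}(T)\sim V_j(1)\quad(j\ge1).
\]
In both computations the summation over $k_1,\dots,k_{m-1}$ contributes the factor $d^{m-1}$. Put $\beta_N(T):=\limsup\|\sum_{m=1}^NV_m(T)\|_*$. Then $\beta_N(T)\le dN$, and the $C^*$-identity yields
\begin{equation}\label{beta}
\beta_N(T)^2\le d^2N+2\sum_{j=1}^{N-1}\beta_j(1).
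\end{equation}
This holds also for $T=1$. So $\beta:=\limsup_{N\to\infty}\beta_N(1)/N$ is finite and satisfies $\beta^2\le\beta$, that is, $\beta\le1$. By \eqref{beta} again, we can fix $N$ with $\beta_N(T)<(1+\delta)N$. Put
\[
b:=\frac1N\sum_{m=1}^NV_m(T).
\]
This is an integrable section vanishing on $(0,R)$, and $\|b\|_*<1+\delta$ for large $n$.

\emph{The vectors.} Let sections act on $K$ through $\vp$. Choose a unit vector $\Omega\in K$ and define
\[
\zeta_k^0:=z_k\Omega,\qquad\zeta_k^{j+1}:=d^{-1/2}\sum_{l=1}^ds_{kl}\,\zeta_l^j .
\]
Thus $\zeta_k^j$ is $d^{-j/2}$ times a sum of $d^j$ vectors $w\Omega$, where $w$ consists of $j$ letters of type $s$ followed by one letter of type $z$. No such word is the beginning of another, different pairs $(k,j)$ use different words, and $G\Omega\to\Omega$. Hence the $\zeta_k^j$ are orthonormal in the limit. The rule for words also gives
\begin{equation}\label{act}
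V_m(T)^*\zeta_i^j\sim\sum_k\overline{T_{ik}}\,\zeta_k^{j-m}\quad(j\ge m),\qquad
V_m(T)^*\zeta_i^j\sim0\quad(j<m).
\end{equation}
Fix an integer $J\ge N/\delta$, and define $I\colon F\to K$ by
\[
Ix:=d^{-1/2}\sum_{l=1}^ds(x,l)\,\zeta_l',\qquad\text{where}\quad\zeta_l':=J^{-1/2}\sum_{j=0}^{J-1}\zeta_l^j .
\]
Then $Ix_k=J^{-1/2}\sum_{j=1}^J\zeta_k^j$, so $I^*I\to\id_F$. By \eqref{act} we have $I^*V_m(T)I\to(1-m/J)T$ for $m\le N$. Therefore $I^*bI\to cT$ with $1-\delta\le c\le1$. For a unit vector $x\in X$ it follows that
\[
\limsup\|bIx-ITx\|^2\le(1+\delta)^2+1-2(1-\delta)\le5\delta .
\]
From \eqref{inter} we get $\limsup\|\vp(f)Ix-I\vp(f)x\|\le\sqrt d\,\delta$ for $f\in\mathscr F$.

Since $I^*I\to\id_F$ and $F$ is finite-dimensional, there are unitaries $U$ of $K$, depending on $n$, such that $UI$ converges to the inclusion of $F$. The last two estimates give (1) and (2), provided $\delta$ is small and $n$ is large.

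For (3) we take the $d^2$ sections $s_{kl}$ and put $C_{kl}x:=d^{-1/2}\AB{x_k,x}U\zeta_l'$. Then $\sum\psi(s_{kl})C_{kl}x=UIx\to x$, and $\|C_{kl}\|\le2$ for large $n$. Let $y,y'$ be two of the vectors $Yx_k\otimes e_l$. We have $g_r\cdot m_n(y')=m_n(g_{r+(n+1)L}\cdot y')$. After a translation in $r$, the corresponding term of $N_g$ is therefore
\[
\int_\R\|m_n(y)^*m_n(g_r\cdot y')\|_*\,dr .
\]
By Proposition \ref{marker}, the integrands are uniformly bounded and supported in a fixed bounded interval. Their upper limit is at most
\[
|\AB{y,g_r\cdot y'}|\le\Bigl|\frac1S\int_R^{R+S}g(r+t)\,dt\Bigr|.
\]
By Fatou's lemma and \eqref{folner}, $\limsup N_g\le d^4\delta$. This proves (3).
\end{proof}

\section{Category}\label{catSEC}

Let $M\subset\sB(H)$ be injective and properly infinite. An injective von Neumann algebra with separable predual is approximately finite-dimensional (Connes \cite{Con76}; see \cite[Chapter XVI]{Tak03} for algebras that are not factors). If it is also properly infinite, it is generated by an increasing sequence of subfactors of type $\mathrm I_{2^j}$ (Elliott and Woods \cite{EW76}). As $M\cong\sB(\ell^2)\,\overline\otimes\,M$, it follows that $M$ is generated by an increasing sequence of unital subfactors $M_j$ of type $\mathrm I_\infty$.

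The linear contractions $L^1(E)\to M$, with pointwise strong convergence, form a completely metrizable space. Let $\mathscr R_0$ be the set of integrated forms of the nondegenerate representations with values in some $M_j$. By the fundamental theorem it is not empty. Let $\mathscr R$ be its closure. Every $\pi\in\mathscr R$ is multiplicative and satisfies $\|\pi(f)\|\le\|f\|_*$ and
\begin{equation}\label{iso}
\AB{\pi(xf)h,\pi(x'f')h'}=\AB{x,x'}\AB{\pi(f)h,\pi(f')h'}\qquad(x,x'\in E_t),
\end{equation}
because these relations survive bounded strong limits.

Choose a dense sequence $(h_i)$ in the unit sphere of $H$. Choose a countable set $\mathscr U$ of unitaries in $\bigcup_jM_j$ that contains $1$ and is strongly dense in the set of all such unitaries. Choose a countable set $\mathscr G\subset C_c(\R)$ of functions with integral $0$ that is dense among all such functions in $L^1(\R)$. For $T\in\mathscr U$, $g\in\mathscr G$ and $k\ge1$ let $O(T,g,k)$ be the set of all $\pi\in\mathscr R$ with the following two properties.
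\begin{enumerate}
\item[(A)] There is $b\in L^1(E)$, vanishing on $(0,k)$, with $\|b\|_*\le2$ and $\|(\pi(b)-T)h_i\|<1/k$ for all $i\le k$.
\item[(B)] For each $i\le k$ there are $a_1,\dots,a_p\in L^1(E)$ and vectors $\eta_1,\dots,\eta_p$ of norm at most $2$ such that $N_g(a_1,\dots,a_p)<1/k$ and $\|\sum_j\pi(a_j)\eta_j-h_i\|<1/k$.
\end{enumerate}

\begin{lem}
Each $O(T,g,k)$ is open and dense in $\mathscr R$.
\end{lem}

\begin{proof}
It is clearly open. A nonempty open subset of $\mathscr R$ contains some $\vp\in\mathscr R_0$. It also contains all elements of $\mathscr R$ that are close enough to $\vp$ on finitely many sections with bounded support and finitely many vectors. Choose $j$ such that $M_j$ contains $T$ and $\vp(E)$, and write $H=K\otimes K'$ with $M_j=\sB(K)\otimes\id$. For a suitable finite-dimensional $X\subset K$, the vectors in question, including $h_1,\dots,h_k$, are as close as we like to their projections onto $X\otimes K'$. Apply Proposition \ref{approx} on $K$ with $R\ge k$ and small $\ve$. Then $\psi\otimes\id$ lies in the given open set and in $O(T,g,k)$. In (B) one takes for the $\eta_j$ the images of the projection of $h_i$ under the operators $C_j\otimes\id$.
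\end{proof}

By Baire's theorem the intersection of all $O(T,g,k)$ is dense in $\mathscr R$. Fix $\pi$ in this intersection. Property (A) for $T=1$ provides sections $b_k$ with
\begin{equation}\label{bk}
b_k=0\ \text{on }(0,k),\qquad\|b_k\|_*\le2,\qquad\pi(b_k)\to1\ \text{strongly}.
\end{equation}

\begin{lem}\label{rep}
$\pi$ is the integrated form of a nondegenerate representation $\vp$, and the $\sigma$-weakly closed linear span of $\vp(E)$ is $M$.
\end{lem}

\begin{proof}
By \eqref{bk} the vectors $\pi(f)h$ are total. By \eqref{iso}, the formula $\vp(x)\pi(f)h:=\pi(xf)h$ defines bounded operators with $\vp(x)^*\vp(x')=\AB{x,x'}1$, and $\vp$ is multiplicative. It is measurable, because $x\mapsto xf\in L^1(E)$ is. We have $\vp(x)=\lim\pi(xb_k)\in M$. Since $f'f=\int f'(t)f\,dt$ as a Bochner integral in $L^1(E)$, the integrated form of $\vp$ is $\pi$.

For $k>t$ the range of $\pi(b_k)$ lies in the closed span of $\vp(E_t)H$. So $\vp$ is nondegenerate by \eqref{bk}. By (A), every $T\in\mathscr U$ is a bounded strong limit of operators $\vp(b)$. Hence the closed span of $\vp(E)$ contains all $M_j$, and equals $M$.
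\end{proof}

Let $\vt$ be the $E_0$-semigroup of $\vp$. From $\vt_t(a)\vp(x)=\vp(x)a$ and nondegeneracy we see that
\begin{equation}\label{fix}
\vt_t(a)=a\iff a\in\vp(E_t)' .
\end{equation}
In particular, the fixed point algebra of $\vt$ is $M'$.

\begin{lem}\label{tail}
$\bigcap_t\vt_t(\sB(H))=M'$.
\end{lem}

\begin{proof}
On the intersection, $\vt$ extends to a $\sigma$-weakly continuous group $(\vt_r)_{r\in\R}$ of automorphisms. Let $z$ lie in the intersection and put $z_g:=\int g(r)\vt_r(z)\,dr$ for $g\in L^1(\R)$. For $x\in E_t$ we have $\vt_r(z)\vp(x)=\vp(x)\vt_{r-t}(z)$. Hence, for $g\in\mathscr G$ and $a\in L^1(E)$,
\[
z_g\,\vp(a)=\int_\R\vp(g_r\cdot a)\,\vt_r(z)\,dr .
\]
So the vector $h:=\sum_j\vp(a_j)\eta_j$ from (B) satisfies
\[
|\AB{h,z_gh}|\le4\|z\|\,N_g(a_1,\dots,a_p)\le4\|z\|/k .
\]
Letting $k\to\infty$ gives $\AB{h_i,z_gh_i}=0$ for all $i$. Thus $z_g=0$ for $g\in\mathscr G$, and then for all $g\in L^1(\R)$ with integral $0$. Applying this to the difference of a function and its translate, we find that every $z_g$ with $g\in L^1(\R)$ is fixed by $\vt$. Hence so is $z$. The other inclusion is clear.
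\end{proof}

In the next lemma we keep the letters $\vp$ and $\vt$ for the amplifications to $H\otimes\ell^2$.

\begin{lem}\label{potential}
Let $t>0$ and $0\le p\in\sB(H\otimes\ell^2)$. If the partial sums of $\sum_{n\ge0}\vt_{nt}(p)$ are bounded, then $p=0$.
\end{lem}

\begin{proof}
Every nonzero positive operator dominates a nonzero positive operator of rank one. So we may assume $p=|\zeta\rangle\langle\zeta|$. If $C$ bounds the partial sums, then $\int_0^\infty\vt_s(p)\,ds\le tC$. For $x\in E_s$ we have $\vp(x)p\vp(x)^*\le\|x\|^2\vt_s(p)$, that is,
\[
|\AB{\eta,\vp(x)\zeta}|\le\|x\|\AB{\eta,\vt_s(p)\eta}^{1/2}.
\]
By Cauchy--Schwarz, $Wf:=\vp(f)\zeta$ extends from $L^1(E)\cap L^2(E)$ to a bounded operator on $L^2(E)$.

Let $f\in L^1(E)\cap L^2(E)$. By \eqref{bk}, the sections $b_kf=\ell(b_k)f$ are bounded in $L^2(E)$ and vanish on $(0,k)$, so they tend weakly to $0$. On the other hand, $W(b_kf)=\vp(b_k)Wf\to Wf$. Hence $W=0$. But $W\gamma_n\to\zeta/2$, so $\zeta=0$.
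\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1), and take the representation $\vp$ just constructed. Property (b) is Lemma \ref{tail}. If $\vt_t(a)\le a$, then Lemma \ref{potential} applies to $p:=(a-\vt_t(a))\otimes1$, because the sum telescopes. So $\vt_t(a)=a$, and (b) gives $a\in M'$. This is (c).

For (a), let $\mathscr S$ be the $\sigma$-weakly closed span of $\bigcup_{n\ge1}\vp(E_{nt})$. It is the $\sigma$-weakly closed algebra generated by $\vp(E_t)$. Suppose $1\notin\mathscr S$. By the Hahn--Banach theorem there are $\zeta_0,\eta\in H\otimes\ell^2$ with $\AB{\eta,\zeta_0}=1$ such that $\eta$ is orthogonal to $\mathscr N:=\overline{\mathscr S\zeta_0}$. So the component $\zeta$ of $\zeta_0$ orthogonal to $\mathscr N$ is nonzero. For $n\ge1$ we have $\vp(E_{nt})\zeta\subset\mathscr N\perp\zeta$. If $p$ is the projection onto $\C\zeta$, this says that $p\,\vt_{nt}(p)=0$. The projections $\vt_{nt}(p)$ are then mutually orthogonal, contradicting Lemma \ref{potential}.

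Thus $1\in\mathscr S$. For $x\in E_t$ it follows that $\vp(x)^*\mathscr S\subset\mathscr S$, and so $\vp(x)^*\in\mathscr S$. Therefore $\mathscr S$ is the von Neumann algebra generated by $\vp(E_t)$. By \eqref{fix} and (b) its commutant is $M'$, so $\mathscr S=M$. This is (a) for $s=0$. For $s>0$ the closed span in question contains $\vp(E_s)M$. So it contains every $a=\sum_i\vp(e_i)\vp(e_i)^*a\in M$, where $(e_i)$ is an orthonormal basis of $E_s$. We have proved (3).

Clearly (3) implies (2). Assume (2). Then $M$ contains two isometries with orthogonal ranges, so it is properly infinite. By \eqref{fix}, which holds for every nondegenerate representation, $M'$ is the fixed point algebra of $\vt$. Averaging $t\mapsto\vt_t(a)$ with an invariant mean gives a projection of norm one from $\sB(H)$ onto $M'$. So $M'$ is injective, and hence so is $M$.
\end{proof}

Corollary \ref{cor} is the case $M=\sB(H)$, with $a=1-p$ in (c).

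\begin{rem}
For $M=\sB(H)$ we may take $M_j=M$. Then $\mathscr R_0$ consists of all nondegenerate representations on $H$. So the representations in Corollary \ref{cor} form a residual subset of $\mathscr R$, and every nondegenerate representation on $H$ is a limit of them.
\end{rem}

\section{Sparse sets of times}

One may ask whether in Theorem \ref{main}(3) the arithmetic progressions can be replaced by all unbounded sets of times. For factors of type II and III they cannot.

\begin{prop}
Let $M$ be a factor that is not of type I. Let $\vp$ be a nondegenerate representation with values in $M$ such that $\bigcap_t\vt_t(\sB(H))=M'$. Then there is a sequence $t_j\to\infty$ such that $1$ is not in the $\sigma$-weakly closed span of $\bigcup_j\vp(E_{t_j})$.
\end{prop}

\begin{proof}
Fix a unit vector $h$ and put $\delta(t):=\sup\{|\AB{h,\vp(x)h}|:x\in E_t,\ \|x\|=1\}$. We claim that $\delta(t)\to0$ as $t\to\infty$.

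Otherwise there are $r_n\to\infty$ and unit vectors $x_n\in E_{r_n}$ such that $\vp(x_n)$ converges weakly, along a free ultrafilter, to some $v\in M$ with $v\ne0$. For $a\in M$ the weak limit of $\vt_{r_n}(a)$ along this ultrafilter lies in $M\cap M'=\C1$. It defines a state $\omega$ on $M$. For a projection $q\in M$ we have $\vp(x_n)q\vp(x_n)^*\le\vt_{r_n}(q)$, and therefore $\|vq\|^2\le\omega(q)$. Choose a projection $0\ne q\in M$ and $c>0$ with $v^*v\ge cq$. Since $M$ has no minimal projections, $q$ is a sum of $N$ nonzero projections $q_i\in M$, for any $N$. Then $c\le\|vq_i\|^2\le\omega(q_i)$. So $Nc\le1$ for all $N$, which is impossible.

We can therefore choose $0=t_0<t_1<\dots$, tending to infinity, with $\sum_{i<j}\delta(t_j-t_i)\le1/2$. Let $x_j\in E_{t_j}$ for $j\ge1$, with only finitely many $x_j$ nonzero, and put $x_0:=1$ and $\vp(x_0):=1$. For $i<j$,
\[
|\AB{\vp(x_i)h,\vp(x_j)h}|\le\delta(t_j-t_i)\|x_i\|\,\|x_j\|.
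\]
Hence $\|\sum_{j\ge0}\vp(x_j)h\|^2\ge\frac12\sum_{j\ge0}\|x_j\|^2\ge\frac12$. So $h$ is not in the closed span of the $\vp(E_{t_j})h$ with $j\ge1$.
\end{proof}

\begin{rem}
For $M=\sB(H)$ we do not settle whether a single representation can serve for all unbounded sets of times. Theorem \ref{main} covers the sets that contain an infinite arithmetic progression.
\end{rem}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{thm}{0}

\begin{lem}\label{unit}
There is a measurable section $(u_s)_{s>0}$ of unit vectors with the following properties as $s\to0$.
\begin{enumerate}
\item[\textup{(1)}] For every $x\in E$ we have $\|u_sx-xu_s\|\to0$ and $\|u_s(u_s^*x)-x\|\to0$. Moreover, $\sup_{0<r<s}\|u_ru_{s-r}-u_s\|\to0$.
\item[\textup{(2)}] For every $f\in L^2(E)$, the sections $u_sf$, $fu_s$ and $\ell(u_s)^*f$ tend to $f$.
\item[\textup{(3)}] For every nondegenerate representation $\vp$, both $\vp(u_s)$ and $\vp(u_s)^*$ tend strongly to $1$.
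\end{enumerate}
\end{lem}

\begin{proof}
By the fundamental theorem we may regard $E$ as the system of intertwiners of a strongly continuous $E_0$-semigroup $\vt$ on some $\sB(H_0)$. For $h,k\in H_0$ define $v_t(h,k)\in E_t$ by $\AB{x,v_t(h,k)}=\AB{xh,k}$. This is a measurable section with $\|v_t(h,k)\|\le\|h\|\,\|k\|$.

Fix a unit vector $h_0$. Then $v_s(h_0,h_0)h_0=\vt_s(|h_0\rangle\langle h_0|)h_0\to h_0$. Let $u_s$ be the normalization of $v_s(h_0,h_0)$; where that vector vanishes, use any fixed measurable section of unit vectors. Then $u_sh_0\to h_0$. Hence $u_sah_0=\vt_s(a)u_sh_0\to ah_0$ for all $a\in\sB(H_0)$, so $u_s\to1$ strongly. If isometries tend strongly to $1$, so do their adjoints. Since $\|x\|=\|xh_0\|$ for all $x\in E$, we obtain (1).

We have $u_sv_{t-s}(h,k)=v_t(h,u_sk)$. So $u_sf\to f$ in $L^2(E)$ for the sections $f(t)=\chi(t)v_t(h,k)$ with $\chi\in C_c(0,\infty)$. These sections are total: if $f'$ is orthogonal to all of them, then $\AB{f'(t)h,k}=0$ almost everywhere for all $h,k$, so $f'=0$ by separability. Thus $\ell(u_s)\to1$ and $\ell(u_s)^*\to1$ strongly. By (1) and dominated convergence, $\|u_sf-fu_s\|_2\to0$. This proves (2).

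If $f\in L^2(E)$ has bounded support, then $u_sf\to f$ also in $L^1(E)$, so $\vp(u_s)\vp(f)\to\vp(f)$. For nondegenerate $\vp$ the vectors $\vp(f)h$ are total, since a vector orthogonal to all of them is orthogonal to $\vp(E_t)H$ for almost every $t$. This proves (3).
\end{proof}

\end{document}
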